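\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\qed}{~$\Box$\medskip}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\step}[2]{\medskip\noindent\textbf{#1}~{\em #2}\smallskip\par}

\begin{document}
\title{Odd Edge Colorings of Graphs with\\ $4$-Connected or Eulerian Blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\em odd chromatic index} $\chi'_o(G)$ is the least number of colors in an edge-coloring of $G$ in which every color present at a vertex occurs there an odd number of times. Kano, Maezawa and Ozeki proved that $\chi'_o(G)\le 3$ for $4$-connected simple graphs. We extend their theorem to graphs with cut-vertices. A connected graph satisfies $\chi'_o(G)\le3$ as soon as one of its end blocks is $4$-connected, unless that block is a complete graph of even order minus an edge. More generally, we characterize the multigraphs with $\chi'_o(G)\le 3$ among those in which every block is Eulerian or is a $4$-connected simple graph, and we compute their odd chromatic index in polynomial time. The number and the degrees of the cut-vertices are not restricted.
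\end{abstract}

\section{Introduction}

A {\em multigraph} is finite and loopless, and a {\em graph} is a multigraph without parallel edges. An edge-coloring is {\em odd} if at each vertex each color occurs an odd number of times or not at all. The least number of colors in an odd edge-coloring of $G$ is the {\em odd chromatic index} $\chi'_o(G)$. The basic bounds are as follows.

\begin{theorem}[Pyber \cite{Py}, Petru\v{s}evski \cite{Pe}]\label{known}
Let $G$ be a connected multigraph. If its order is even, then $\chi'_o(G)\le3$. If its order is at least $4$, then $\chi'_o(G)\le4$.
\end{theorem}

Kano, Katona and Varga \cite{KKV} showed how to decide in polynomial time whether $\chi'_o(G)\le2$. So the difficulty lies in telling $3$ from $4$ when the order is odd.

\begin{problem}[Petru\v{s}evski and \v{S}krekovski \cite{PS1}]\label{prob}
Can one decide in polynomial time whether $\chi'_o(G)\le 3$?
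\end{problem}

Subdivisions of graphs with all degrees odd are treated in \cite{PS2}. The results closest to ours concern connectivity.

\begin{theorem}[Kano, Maezawa and Ozeki \cite{KMO}]\label{kmo}
If $G$ is a $4$-connected graph of odd order, then $\chi'_o(G)\le3$.
\end{theorem}

\begin{theorem}[Park \cite{Pa}]\label{park}
A $3$-connected graph $G$ has $\chi'_o(G)=4$ if and only if it has a vertex $w$ of degree $4$ such that all other vertices have degree $3$ and $G-w$ is bipartite.
\end{theorem}

These theorems cannot be applied block by block. Indeed, for every $k$ there are graphs with $\chi'_o=4$ all of whose blocks are $k$-connected (see Section~\ref{ex}). We first show that the conclusion of Theorem~\ref{kmo} nevertheless needs only one $4$-connected end block, with a single type of exception. Theorem~\ref{kmo} is the case $G=B$.

\begin{theorem}\label{end}
Let $G$ be a connected multigraph, and let $B$ be a block of $G$ that is a $4$-connected graph and contains at most one cut-vertex of $G$. Then $\chi'_o(G)\le3$, unless $B=K_{2m}-e$ for some $m$ and an end of $e$ is a cut-vertex of $G$.
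\end{theorem}

Blocks with many cut-vertices give much richer exceptions. We determine all of them in Theorems~\ref{blocks}--\ref{euler}, and obtain the following partial answer to Problem~\ref{prob}.

\begin{theorem}\label{alg}
The odd chromatic index can be computed in polynomial time for connected multigraphs of order at least $4$ in which every block is Eulerian or is a $4$-connected graph.
\end{theorem}

To state the characterization, we record the effect of the rest of $G$ on a block. A {\em marked} multigraph is a multigraph $G$ with two disjoint sets $Z$ and $L$ of vertices of even degree. We always write
\[
S=\{v:\deg_G(v)\text{ is odd}\},\qquad T=V(G)-S-Z,
\]
so that $L\subseteq T$. The {\em weight} of a subgraph is the number of its vertices outside $Z$. The marking is {\em odd} if $G$ has odd weight, that is, if $|T|$ is odd.

We regard the colors $1,2,3$ as the nonzero elements of $\mathbb Z_2^2$, and let $\sigma(v)$ be the sum of the colors of the edges at $v$. A $3$-edge-coloring is {\em valid} at $v$ if the appropriate condition holds:
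\begin{center}
\begin{tabular}{ll}
$v\in S$: & $v$ sees only one color, or $\sigma(v)=0$;\\
$v\in T-L$: & $v$ sees at most two colors, and $\sigma(v)\ne0$;\\
$v\in Z$: & $v$ sees at most two colors, and $\sigma(v)=0$;\\
$v\in L$: & $\sigma(v)\neq0$.
\end{tabular}
\end{center}
We call $G$ {\em colorable} if some coloring is valid at every vertex. For $Z=L=\emptyset$ this means $\chi'_o(G)\le3$. At a vertex of $Z$, validity means that at most two colors occur, each an even number of times.

A block $B$ of a connected marked multigraph $G$ has the following {\em induced marking} $(Z(B),L(B))$. Let $v$ have even degree in $B$, and consider the component of $G-v$ containing $B-v$. If its weight is odd, put $v$ in $Z(B)$. If its weight is even and $v\in S\cup L$, put $v$ in $L(B)$.

\begin{theorem}\label{blocks}
A connected multigraph $G$ of order at least $2$ with an odd marking is not colorable if and only if
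\begin{itemize}
\item[\rm(B1)] no vertex has odd degree in two blocks,
\item[\rm(B2)] for each $v\in S\cup L$, all components of $G-v$ have even weight, and
\item[\rm(B3)] no block, with its induced marking, is colorable.
\end{itemize}
\end{theorem}

Our main result extends Theorem~\ref{kmo} from the empty marking to all markings. The {\em obstructions} in it form an explicit recursive family, defined in Section~\ref{ex}.

\begin{theorem}\label{main}
A $4$-connected graph $G$ with an odd marking is not colorable if and only if $T$ consists of one vertex $w$ and one of the following holds:
\begin{itemize}
\item[\rm(i)] $G$ is Eulerian;
\item[\rm(ii)] $L=\emptyset$, $w$ is adjacent to every vertex of $S$, and $G-w$ is an obstruction.
\end{itemize}
\end{theorem}

For Eulerian blocks we need neither simplicity nor further connectivity. Let $D\subseteq Z$ be a nonempty connected set with exactly two neighbors $x,y$ in a marked Eulerian multigraph. To {\em suppress} $D$ is to delete it and add one or two edges $xy$, according as the number of edges between $x$ and $D$ is odd or even.

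\begin{theorem}\label{euler}
An Eulerian block with an odd marking is not colorable if and only if one of the following holds:
\begin{itemize}
\item[\rm(i)] $|T|=1$;
\item[\rm(ii)] $|T|\ge3$, $L=\emptyset$, and after suppressing sets in any order as long as possible, every two vertices are joined by an even number of edges.
\end{itemize}
\end{theorem}

Section~\ref{ex} describes the obstructions. Section~\ref{lem} collects lemmas, and Section~\ref{proofs} contains the proofs. We do not settle Problem~\ref{prob} for all graphs, and the last section says what remains.

\section{Graphs with $4$-connected blocks that are not odd $3$-edge-colorable}\label{ex}

Let $G$ be a marked $4$-connected graph with $T=\{w\}$. A {\em piece} is a connected induced subgraph $K$ of $G-w$ such that $S_K=S\cap V(K)$ has positive even size. A vertex of $Z\cap V(K)$ is {\em free} if it has a neighbor in $G$ outside $K$. A subset of $Z\cap V(K)$ is {\em free} if it contains a free vertex, and {\em closed} otherwise. A {\em blob} of $K$ is a component of $K-S_K$. A blob is {\em thin} if it is closed and is joined to each vertex of $S_K$ by exactly one edge.

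Let $\Omega$ be the set of vertices of $Z\cap V(K)$ adjacent to all of $S_K$, and let $K_1,\dots,K_m$ be the components of $K-\Omega$ that meet $S$. The piece $K$ is an {\em obstruction} if one of the following holds.
\begin{itemize}
\item[(O1)] $S_K$ is a clique.
\item[(O2)] $m=1$, $S_K$ induces a regular graph of order $4$, and for every blob of $K_1$ that is not thin, its neighbors in $S_K$ form a clique.
\item[(O3)] $m=1$, $S_K$ is independent, exactly one blob of $K_1$ has more than one neighbor in $S_K$, and this blob is thin.
\item[(O4)] $m=|S_K|$, and every subset of $S_K$ of odd size is joined to some closed blob of $K$ by an odd number of edges.
\item[(O5)] $m\ge2$, and each $K_i$ is a piece and an obstruction.
\end{itemize}
In (O2) and (O3), thinness refers to the piece $K_1$.

For example, mark $K_{2m}-wz$ by $Z=\{z\}$. Then (O1) holds. By Theorem~\ref{blocks}, two copies identified at $z$ form a graph with $\chi'_o=4$ whose blocks are $(2m-2)$-connected. So the exception in Theorem~\ref{end} is needed. Complete graphs minus an edge also appear in Park's $2$-connected examples \cite{Pa}. For an example of (O4), take $K_{a,b}$ with $a\ge5$ odd and $b\ge4$ even, and let $Z$ consist of all but one of the vertices of even degree.

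Every non-colorable marked block $B$ with $L=\emptyset$ occurs in an unmarked multigraph with $\chi'_o=4$. Indeed, attach a copy of $K_6-wz$ at its vertex $z$ to each vertex of $Z$. This induces the given marking on $B$, and Theorem~\ref{blocks} applies.

\section{Lemmas}\label{lem}

An {\em $A$-join} is an edge set whose set of vertices of odd degree is $A$. If $|A|$ is even, every spanning tree contains an $A$-join. An edge set {\em touches} the ends of its edges. The {\em neighbors} of a vertex set are taken outside that set.

\subsection{Lemmas on connectivity}

A {\em bond} is a partition $(X,Y)$ of the vertex set into two nonempty connected sets, called its {\em sides}. A cycle is {\em peripheral} if it has no chord and deleting its vertices leaves a connected graph. We use the following known facts.

\begin{theorem}\label{facts}
\begin{itemize}
\item[\rm(a)] {\rm\cite{LEC}} For distinct vertices $x,y$ of a block, its vertices can be ordered from $x$ to $y$ so that every nonempty proper initial segment is a side of a bond.
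\item[\rm(b)] {\rm\cite{Tu}} The peripheral cycles of a $3$-connected graph generate its cycle space.
\item[\rm(c)] {\rm(\cite{Lo}; see \cite{KMO})} If a connected graph is not complete and is not a cycle, then deleting some two nonadjacent vertices leaves it connected.
\item[\rm(d)] {\rm\cite{Per}} If there are $k$ disjoint $A$--$B$ paths, and some $A$--$B$ path ends at $b\in B$, then there are $k$ disjoint $A$--$B$ paths one of which ends at $b$.
\item[\rm(e)] {\rm(see \cite[Lemma 2.5]{Pa})} In a $2$-connected graph, let $F$ be a smallest component left by a $2$-cut $\{x,y\}$, over all $2$-cuts. If $|F|\ge2$, then any two vertices of $F\cup\{x,y\}$ are joined by three internally disjoint paths.
\end{itemize}
\end{theorem}

\begin{lemma}\label{peel}
Let $X$ be a connected set with $|X|\ge2$, and let $u\in X$. There is a nonempty connected set $I\subseteq X-u$ with exactly one neighbor in $X$, such that $X-I$ is connected and $X-v$ is connected for every $v\in I$.
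\end{lemma}

\pf If $X$ induces a block, take $I=X-u$. Otherwise take an end block minus its cut-vertex, chosen to avoid $u$.\qed

Let $B$ be a block of a connected multigraph $K$. For $b\in V(B)$, the {\em branch} at $b$ is the component of $K-E(B)$ containing $b$. For $A\subseteq V(K)$ of even size, let $A_B$ be the set of those $b$ whose branch contains an odd number of vertices of $A$. Every $A$-join meets $E(B)$ in an $A_B$-join. Thus $A_B\ne\emptyset$ whenever $B$ contains an edge of an acyclic $A$-join. A bond is {\em $A$-odd} if both sides contain an odd number of vertices of $A$.

\begin{lemma}\label{bond}
Let $A,A'\subseteq V(K)$ have even size, and suppose $A_B\ne\emptyset$.
\begin{itemize}
\item[\rm(a)] Any two branches of $B$ are separated by an $A$-odd bond of $K$.
\item[\rm(b)] If $A'_B\ne\emptyset$, then some bond of $K$ is both $A$-odd and $A'$-odd.
\end{itemize}
\end{lemma}

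\pf A bond of $B$ extends to $K$ by adding the branches, so we may assume $K=B$. For (a), use Theorem~\ref{facts}(a) and stop at the first vertex of $A$.

For (b) we follow the proof of \cite[Lemma 2.4]{Pa}. Some side meets both $A$ and $A'$, for instance the complement of a vertex. Let $X$ be a minimal one. Suppose $|X\cap A|\ge2$, and apply Lemma~\ref{peel} with $u\in X\cap A'$. As $B$ has no cut-vertex, some $v\in I$ has a neighbor outside $X$, and $X-v$ contradicts minimality. Hence $|X\cap A|=1$, and likewise $|X\cap A'|=1$.\qed

\subsection{Lemmas on colorings}

Throughout this subsection $G$ is marked. We use Pyber's method \cite{Py} in the following form. Let $H$ be an acyclic $T$-join. Proceeding outward from one edge of each tree, color $H$ with $1$ and $2$ so that each vertex of $T\cup Z$ sees at most one color in $H$, while each touched vertex of $S$ sees both colors an odd number of times. Give color $3$ to all other edges. This {\em standard coloring} is valid. In particular, a connected marked multigraph of even weight is colorable.

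We also use the standard coloring after splitting some vertices into leaves, one for each incident edge. Then $H$ need only be acyclic after the splitting, and no parity is prescribed at the new leaves. The coloring is valid at all vertices that were not split.

\begin{lemma}\label{contr}
Let $X\subseteq T\cup Z$ be connected. Contract $X$ to a vertex $x$, and put $x$ in $T-L$ or in $Z$ according as $|X\cap T|$ is odd or even. If the resulting multigraph is colorable, then so is $G$.
\end{lemma}

\pf Suppose that $x$ sees only colors from $\{1,2\}$. In $G[X]$, give color $1$ to a join chosen so that the vertices of $X$ with odd degree in color $1$ are those of $X\cap T$. Validity at $x$ ensures that this join exists. Give color $2$ to the other edges of $G[X]$.\qed

For empty markings, part (a) of the next lemma is \cite[Lemma 2.3]{Pa}, which extends a result of M\'atrai \cite{Ma}. Part (c) adapts an argument of \cite{KMO}.

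\begin{lemma}\label{root}
Let the marking be odd, let $w\in T$, and suppose that $K=G-w$ is connected. Put $T'=T-w$, and let $U$ be the set of vertices joined to $w$ by an odd number of edges. Each of the following makes $G$ colorable.
\begin{itemize}
\item[\rm(a)] Some bond of $K$ is both $U$-odd and $T'$-odd.
\item[\rm(b)] $w\in L$, and $w$ has a neighbor on each side of some $T'$-odd bond of $K$.
\item[\rm(c)] $T=\{w\}$, and $K$ has a $U$-join $J$ such that $J\cup E_G(w)$ touches an odd number of vertices of $S$, where either $J$ is acyclic or all cycles of $J$ pass through one neighbor $r\in S$ of $w$.
\end{itemize}
Here $E_G(w)$ is the set of edges at $w$.
\end{lemma}

\pf (a) Let $(X,Y)$ be the bond. Take a $(U\triangle T')$-join $J$ in the union of spanning trees of $X$ and $Y$. Split $w$ and use the standard coloring for $H=J\cup E_G(w)$. Interchanging $1$ and $2$ on the edges of $H$ with an end in $X$ changes the parity of both colors at $w$. So one of the two colorings is valid.

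(b) Take edges $wx,wy$ to the two sides, and a $(T'\triangle\{x,y\})$-join $J$ as in (a). Split $w$ and use $H=J\cup\{wx,wy\}$, giving $wx$ color $1$ and $wy$ color $2$. Then $\sigma(w)=3$.

(c) Split $w$, and also $r$ if it is given, and use $H=J\cup E_G(w)$. Recoloring one edge $wr$ if necessary makes the coloring valid at $r$. Apart from $w$, the vertices of odd degree in color $1$ are now the touched vertices of $S$. Their number is odd, so $w$ has odd degree in color $1$, and hence also in color $2$.\qed

The counting in the next proof is that of \cite[Lemma 3.1]{Pa}.

\begin{lemma}\label{theta}
In the setting of Lemma~\ref{root}, let $T=\{w\}$. Let $v\in S$ be nonadjacent to $w$, with $K-v$ connected. Let $\Theta$ be the union of three internally disjoint paths of $K$ from $v$ to a vertex $z$. Each of the following makes $G$ colorable.
\begin{itemize}
\item[\rm(a)] $z\in S$, and $z$ is adjacent to $w$.
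\item[\rm(b)] $z\in Z$, $U\subseteq V(\Theta)$, and two of the paths have an inner vertex in $U$.
\end{itemize}
\end{lemma}

\pf Extend $\Theta-v$ to a spanning tree of $K-v$, and let $J_0$ be the $U$-join in this tree. Its symmetric differences with the three cycles of $\Theta$ are $U$-joins $J_1,J_2,J_3$, all of whose cycles lie in $\Theta$. In (a), these cycles pass through $z$. In (b), each $J_i$ lies in $\Theta$ and has degree $1$ at every inner vertex in $U$, so it is acyclic.

A vertex other than $v,z$ lies on at most one of the paths, so it is touched by an even number of the four sets $J_i\cup E_G(w)$. The vertex $v$ is touched by three, and in (a) the vertex $z$ is touched by four. Hence one of these sets touches an odd number of vertices of $S$, and Lemma~\ref{root}(c) applies.\qed

\section{Proofs of Theorems}\label{proofs}

\subsection{Proof of Theorem~\ref{blocks}}

We use induction on the number of blocks. For one block there is nothing to prove.

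Let $v$ be a cut-vertex. A {\em part} is the subgraph induced by $v$ and some components of $G-v$. By a coloring of a part we mean one that is valid at all its vertices except possibly $v$. Each part $P$ has the following properties.
\begin{itemize}
\item[(P1)] $P$ has a coloring with at most two colors at $v$, in which $\sigma(v)\neq0$ if and only if $\deg_P(v)$ is odd or $P-v$ has odd weight.
\item[(P2)] If $\deg_P(v)$ is even, then $P$ has a coloring in which $\sigma(v)\ne0$ or $v$ sees only one color.
\end{itemize}
To see this, take a forest $H$ whose vertices of odd degree other than $v$ are those of $T\cap V(P-v)$. Choose it with one edge from $v$ to each component of $P-v$ containing an odd number of vertices of $T$, and with no other edge at $v$. Split $v$ and use the standard coloring. The edges of $H$ at $v$ can receive arbitrary colors from $\{1,2\}$, which gives (P2). Giving them all color $1$ proves (P1), since $|S\cap V(P-v)|\equiv\deg_P(v)\pmod 2$. Below we permute the colors of each part freely, and write $\sigma_i$ for the contribution of a part $G_i$ to $\sigma(v)$.

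Suppose that (B1) fails at $v$. If $\deg_G(v)$ is even, divide $G$ into two parts of odd degree at $v$. Color both by (P1) with colors from $\{1,2\}$ at $v$, making $\sigma_1=\sigma_2$ exactly when $v\in Z$. If $\deg_G(v)$ is odd, use three parts of odd degree with sums $1,2,3$. Thus $G$ is colorable.

Suppose that (B1) holds and (B2) fails at $v$. Then $G-v$ has at least two components of odd weight. So $G$ divides into parts $G_1,G_2$ such that both $G_i-v$ have odd weight and $\deg_{G_2}(v)$ is even. By (P1) we get $\sigma_1,\sigma_2\ne0$. Making them equal if $v\in S$, and different if $v\in L$, colors $G$.

Now assume (B1) and (B2). Divide $G$ at a cut-vertex $v$ into parts $G_1,G_2$ with $\deg_{G_2}(v)$ even, and let $b_i$ be the weight of $G_i-v$. If $\deg_{G_i}(v)$ is even, mark $v$ in $G_i$ by putting it in $Z$ when $b_i$ is odd, in $L$ when $v\in S\cup L$ in $G$, and in $T-L$ otherwise. Both markings are odd. Both $G_i$ satisfy (B1) and (B2), and they induce the same markings on their blocks as $G$ does. It remains to show that $G$ is colorable if and only if $G_1$ or $G_2$ is.

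Let $v\notin S\cup L$. For a coloring with at most two colors at $v$, let $\epsilon_i$ be $1$ if $\sigma_i\ne0$ and $0$ otherwise. Validity at $v$ means $\epsilon_1+\epsilon_2\equiv 1+b_1+b_2$ in $G$, and $\epsilon_i\equiv1+b_i$ in $G_i$, modulo $2$. So a valid coloring of $G$ is valid on one part. Conversely, a valid coloring of one part extends by (P1).

Let $v\in L$. If $\sigma(v)\ne0$, then some $\sigma_i\ne0$. The converse again follows from (P1).

Let $v\in S$. A valid coloring of $G$ is valid on $G_2$ if $\sigma_2\ne0$, and on $G_1$ otherwise. Conversely, if $G_2$ is colorable, color $G_1$ by (P1) with $\sigma_1=\sigma_2$. If only $G_1$ is colorable, then by (P2) we can color $G_2$ with a single color at $v$, chosen among those that $v$ sees in $G_1$.\qed

\subsection{Proof of Theorem~\ref{euler}}

Let $G$ be the block. Since $\sum_v\sigma(v)=0$, it is not colorable if $|T|=1$. Let $|T|\ge3$.

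Suppose $w\in L$. Take a block $B$ of $G-w$ with $(T-w)_B\ne\emptyset$. As $G$ is $2$-connected, two branches of $B$ contain neighbors of $w$. So $G$ is colorable by Lemmas~\ref{bond}(a) and \ref{root}(b). Assume from now on that $L=\emptyset$.

Suppressing a set $D$ with neighbors $x,y$ leaves an Eulerian block, and it does not affect colorability. Indeed, a valid coloring of the new multigraph extends to the contraction of $D\cup\{x\}$ by adding pairs of edges $xy$ in a color already used on $xy$, and then Lemma~\ref{contr} applies. Conversely, in a valid coloring of $G$ the edges from $D$ to $x$ and those from $D$ to $y$ have the same sum $c$. If there is one new edge, give it color $c$. If there are two and $c=0$, give both a color common to two-element color sets containing the colors at $x$ and at $y$. If there are two and $c\ne0$, give them the two colors other than $c$.

We may therefore assume that nothing can be suppressed. Thus
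\begin{equation}\label{red}
\text{after deleting at most two vertices, every component meets $T$.}
\end{equation}

Suppose that all multiplicities are even and that there is a valid coloring. Partition $V(G)$ into $V_1,V_2,V_3$ so that color $i$ is absent at $V_i$. The edges of color $3$ leaving $V_1$ are precisely the edges between $V_1$ and $V_2$, so their number is even. Hence $|T\cap V_1|$ is even. The same holds for $V_2$ and $V_3$, contradicting that $|T|$ is odd.

Now suppose that some multiplicity is odd. The pairs of odd multiplicity form a graph $O$ in which all degrees are even, and we take $O$ without isolated vertices. We show that $G$ is colorable.

\step{Step 1}{$V(G)$ can be partitioned into three connected sets, each meeting $T$, with an odd number of edges between any two.}

Let $w\in T$ be closest to $V(O)$, and put $T'=T-w$. Consider paths $P$ in $G-T'$ that start at $w$ and meet $V(O)$ exactly in their last vertex $p$. In $G-V(P)$, make $T'$ a clique, and let $W$ be the vertex set of the block containing it. Choose $P$ with $|W|$ maximum.

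We claim that every cycle $C$ of $O$ through $p$ has at least two vertices in $W$. Suppose not. By (\ref{red}) and Menger's theorem, there are three disjoint paths from $V(C)$ to $W\cup\{w\}$. By Theorem~\ref{facts}(d) applied to $P$, we may assume that one ends at $w$. Let $P'$ be its segment from $w$ to the first vertex of $O$. The other two paths and an arc of $C$ form a path that avoids $P'$, joins two vertices of $W$, and contains a vertex outside $W$. So $P'$ gives a larger block, a contradiction.

For $c\in W$, let $X_c$ consist of $c$ and the components of $G-V(P)-W$ adjacent to $c$. These sets are disjoint. Suppose that each of them sends an even number of edges to $P$, and hence to $p$. Take an edge $pq$ of $O$. Let $X$ be the set $X_c$ containing $q$ or, if there is none, the component of $G-V(P)$ containing $q$. The edges of $O$ inside $X\cup\{p\}$ form a graph with at most one vertex of odd degree, and so with none. Thus $pq$ lies on a cycle contradicting the claim.

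So some $X_c$ sends an odd number of edges to $P$, and therefore $c$ has odd degree in $G[W]$. Let $B$ be a block of $G[W]$ in which $c$ has odd degree. It is a block of a component $K$ of $G-V(P)$. By the definition of $W$, each edge of $B$ lies on a path of $K$ between two vertices of $T'$, so two branches of $B$ meet $T'$. If $A$ is the set of vertices of odd degree in $K$, then $c\in A_B$. Lemma~\ref{bond}(a) gives a bond $(V_2,V_3)$ of $K$ crossed by an odd number of edges, with both sides meeting $T'$. The set $V_1=V(G)-V(K)$ is connected and contains $w$. As $G$ is Eulerian, this proves Step~1.

\step{Step 2}{$G$ is colorable.}

If all $|V_i\cap T|$ are odd, contract the three sets and give each parallel class its own color. Otherwise, after renaming, $|V_1\cap T|$ is odd and the other two numbers are even and positive. Contract $V_1$ to a vertex, again called $w$. The resulting multigraph is $2$-connected, and we use the notation of Lemma~\ref{root} for it.

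The edges between $V_2$ and $V_3$ lie in one block $B$ of $K$. Since all degrees of $G$ are even, $U_B$ is the set of vertices of odd degree in $B$. It is nonempty because $B$ has an odd cut. If $T'_B\ne\emptyset$, then Lemmas~\ref{bond}(b) and \ref{root}(a) finish the proof.

Otherwise, for $i=2,3$ there is $b_i\in V(B)\cap V_i$ whose branch contains a positive even number of vertices of $T$. This branch and $w$, with an edge $wb_i$ added, form a block. Order it from $w$ to $b_i$ by Theorem~\ref{facts}(a), and contract the initial segment ending at the first vertex of $T'$. This segment does not contain $b_i$. After both contractions $K$ is still connected and has the block $B$, and now $T'_B=\{b_2,b_3\}$. We conclude as before, using Lemma~\ref{contr}.\qed

\subsection{Proof of Theorem~\ref{main}}

Let $w\in T$. If $|T|\ge3$, then $G$ is colorable by Lemmas~\ref{bond}(b) and \ref{root}(a), since $G-w$ is a block. Let $T=\{w\}$. By Theorem~\ref{euler} we may assume $S\ne\emptyset$.

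Suppose $w\in L$. Three internally disjoint paths from $w$ to a vertex of $S$ form three cycles, one of which contains an odd number of vertices of $S$. Color it with $1$ and $2$, changing color at $w$ and at the vertices of $S$, and give all other edges color $3$. This coloring is valid. Assume therefore that $L=\emptyset$.

\begin{lemma}\label{dom}
If $G$ is not colorable, then $w$ is adjacent to every vertex of $S$.
\end{lemma}

\pf Suppose not. Let $K=G-w$ and $U=N_G(w)$. Then $K$ is $3$-connected and $|U|\ge4$. Lemma~\ref{theta}(a) gives $U\subseteq Z$. By Lemma~\ref{root}(c), every acyclic $U$-join of $K$ touches an even number of vertices of $S$. As in \cite{KMO}, we compare joins that differ on a peripheral cycle. We prove the following.
\begin{quote}
$(*)$ A peripheral cycle $C$ of $K$ that meets $S$ has even length and contains at most one vertex of $Z$.
\end{quote}

Let $D=K-V(C)$. Every vertex of $C$ has a neighbor in $D$. Form a forest and a set $A\subseteq V(C)$ in one of three ways:
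\begin{itemize}
\item if $|U\cap D|$ is even, take a spanning tree of $D$ and $A=\emptyset$;
\item if $|U\cap D|$ is odd, join a spanning tree of $D$ by one edge to a vertex $c$ of $C$, and take $A=\{c\}$;
\item given a $(U\cap D)$-odd bond of $D$, join spanning trees of its sides by one edge each to distinct vertices $c_1,c_2$ of $C$, and take $A=\{c_1,c_2\}$.
\end{itemize}
The forest contains a $((U\cap D)\cup A)$-join. If $A\ne U\cap C$, then this join can be completed to an acyclic $U$-join by each of two complementary subsets of $E(C)$. The vertices of $S$ touched by exactly one of the two resulting joins are those of $(S\cap C)-A$. Hence
\begin{equation}\label{par}
|S\cap C|\equiv|S\cap A|\pmod2\qquad\text{whenever }A\ne U\cap C.
\end{equation}

\step{Case 1}{$U\subseteq V(C)$.}
Take $v\in S\cap C$, and let $z$ be the second vertex of $U$ after $v$ on $C$. The two arcs from $v$ to $z$ and a path through $D$ contradict Lemma~\ref{theta}(b).

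\step{Case 2}{$|U\cap D|$ is odd.}
Then $U\cap C\neq\emptyset$. Taking $c\in S$ in (\ref{par}) shows that $|S\cap C|$ is odd. Taking $c\in Z$ then shows that $U\cap C=\{c\}$. Thus $(*)$ holds.

\step{Case 3}{$|U\cap D|$ is even and positive.}
Let $B$ be any block of $D$ with $(U\cap D)_B\ne\emptyset$. At least two of its branches have neighbors on $C$. By Lemma~\ref{bond}(a), any two of them are separated by a $(U\cap D)$-odd bond. If $V(C)\subseteq S$, we can choose distinct $c_1,c_2$ for such a bond, and (\ref{par}) gives $(*)$.

Suppose that $C$ meets both $S$ and $Z$. We can then choose $c_1,c_2$ with exactly one in $S$, so $|S\cap C|$ is odd. Taking $A=\emptyset$ shows $U\cap C=\emptyset$. So (\ref{par}) forbids choosing $c_1,c_2$ both in $S$ or both in $Z$. It follows that if $S\cap C$ or $Z\cap C$ has at least two vertices, then all its neighbors in $D$ lie in a single branch of $B$.

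This applies to at least one of the two sets, say with the branch at $b$. The rest of $D$ is adjacent only to $b$ and to the other set. By $3$-connectivity, the other set also has at least two vertices, so its neighbors in $D$ lie in the branch at some $b'\ne b$. As $\{b,b'\}$ is not a cut, $B$ is the edge $bb'$. Thus $B$ is a bridge of $D$ separating the neighbors of $S\cap C$ from those of $Z\cap C$. There is only one such bridge, since the part of $D$ between two of them would have just two neighbors in $K$. Therefore an acyclic $U$-join of $D$ has only one edge, contradicting $|U|\ge4$. This proves $(*)$.

\medskip
Let $z\in Z$ have a neighbor in $S$. By $(*)$, every peripheral cycle contains an even number of the edges between $z$ and $S$. By Theorem~\ref{facts}(b), so does every cycle of $K$. Any two edges at $z$ lie on a common cycle, so all neighbors of $z$ in $K$ are in $S$. Since $K$ is connected, $Z$ is independent. Thus $(*)$ applies to all peripheral cycles, and $K$ is bipartite.

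Take $z\in U$. The graph $K-z$ is $2$-connected and has minimum degree at least $3$, because the vertices of $S$ have degree at least $5$ in $K$. Some neighbor $r\in S$ of $z$ is joined to each of its neighbors in $K-z$ by three internally disjoint paths of $K-z$. This is clear if $K-z$ is $3$-connected. Otherwise apply Theorem~\ref{facts}(e), noting that $F$ contains a neighbor of $z$.

Since $r$ lies on a peripheral cycle of $K$, it has a neighbor $v\in S$ by $(*)$. As $K$ is bipartite, $v$ is not adjacent to $z$. Contract $wz$. Since $K-z-v$ is connected, Lemma~\ref{theta}(a) applies to $v$ and $r$. By Lemma~\ref{contr}, $G$ is colorable, a contradiction.\qed

From now on $w$ is adjacent to all of $S$. A {\em scheme} of a piece $K$ is a $3$-edge-coloring of $K$ with a partition $S_K=M_1\cup M_2\cup R$ such that
\begin{itemize}
\item $|M_1|$ is odd, and all edges at $M_i$ have color $i$;
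\item $R$ is the set of vertices of $K$ with odd degree in color $3$;
\item each vertex of $Z\cap V(K)$ sees at most two colors and, unless it is free, has even degree in each color.
\end{itemize}
Note that $|R|$ is even, and so $|M_2|$ is odd.

The graph $G$ is colorable if and only if $G-w$ has a scheme. Indeed, take a valid coloring with colors $1,2$ at $w$, and let $M_i$ consist of the vertices of $S$ that see only color $i$. Counting degrees in color $3$ and then in color $1$ shows that $|R|$ is even and $|M_1|$ is odd. Conversely, given a scheme, each edge $wv$ can be colored $1$ or $2$ so that the coloring is valid at $v$. Since $|M_1\cup R|$ is odd, it is then valid at $w$.

It remains to prove that a piece has no scheme exactly when it is an obstruction. For $C\subseteq Z\cap V(K)$, let $\tau(C)$ be its set of neighbors in $S_K$, and call $C$ {\em universal} if $\tau(C)=S_K$. The neighbors of a closed set separate it from $w$, so
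\begin{equation}\label{four}
\text{every nonempty closed set has at least four neighbors in $K$.}
\end{equation}

\begin{lemma}\label{make}
Let $S_K=M_1\cup M_2\cup R$ be a partition with $|M_1|$ odd, and let $X_1,X_2$ be disjoint subsets of $Z\cap V(K)$. Suppose that
\begin{itemize}
\item[\rm(a)] $K[R\cup X_1\cup X_2]$ has an $R$-join containing every edge of $K$ between $M_1\cup X_1$ and $M_2\cup X_2$, and
\item[\rm(b)] each component of $K-S_K-X_1-X_2$ is free, or has a neighbor in $R$, or sends an even number of edges to $M_1\cup X_1$.
\end{itemize}
Then $K$ has a scheme with this partition.
\end{lemma}

\pf Give color $3$ to the join, color $i$ to the other edges at $M_i\cup X_i$, and color $2$ to the rest. In a component as in (b), recolor edges of a spanning tree with $1$ so that all vertices except a chosen one have even degree in color $1$. Choose a free vertex if possible. Otherwise choose one with an edge to $R$, and correct its parity on that edge. In the third case of (b), the last parity is automatically right.\qed

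\begin{lemma}\label{oddc}
Let $Y\subseteq Z\cap V(K)$, and suppose that every component of $K[Y]$ is universal. If some component of $K-Y$ contains an odd number of vertices of $S$, and some component contains at least two, then $K$ has a scheme with $R\ne\emptyset$.
\end{lemma}

\pf In each component with an odd number of vertices of $S$, select one of them whose deletion leaves the others in one component, such as a leaf of a minimal tree containing them. Let $M_1$ consist of one selected vertex and $M_2$ of the others. Let $X_1$ consist of the vertices of $Z$ in the component containing $M_1$, and put the remaining vertices of $Z\cap V(K)$ outside $Y$ in $X_2$. Apply Lemma~\ref{make}.\qed

\begin{lemma}\label{core}
Let $K$ be a piece with $\Omega=\emptyset$ and $|S_K|\ge4$ that has no scheme with $R\neq\emptyset$. Then {\rm(O1)}, {\rm(O2)} or {\rm(O3)} holds.
\end{lemma}

\pf Write $S$ for $S_K$, and assume that it is not a clique. For nonadjacent $s,t\in S$, let $Y_{st}$ be the union of the blobs adjacent to both. Then
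\begin{equation}\label{sep}
\text{some component of $K-\{s,t\}-Y_{st}$ has an odd number of vertices of $S$.}
\end{equation}
Otherwise apply Lemma~\ref{make} with $M_1=\{s\}$ and $M_2=\{t\}$, putting each blob outside $Y_{st}$ in $X_2$ if it is adjacent to $t$, and in $X_1$ if not. Condition (b) holds by (\ref{four}).

Choose $s,t$ with $Y_{st}$ minimal. By (\ref{sep}), for each $u\in S-\{s,t\}$ there is $u'\in S$ in another component of $K-\{s,t\}-Y_{st}$. Then $Y_{uu'}\subseteq Y_{st}$, so equality holds. Hence all blobs in $Y_{st}$ are universal.

Define a graph $\Gamma$ on $S$ by joining two vertices if they are adjacent in $K$ or are adjacent to a common non-universal blob. We have shown that $\Gamma$ is not complete. By (\ref{sep}), deleting two nonadjacent vertices of $\Gamma$ always leaves a component of odd order. By Lemma~\ref{oddc}, applied to the union of the universal blobs, either all components of $\Gamma$ have even order or $\Gamma$ has no edges. If $\Gamma$ is disconnected, then a universal blob exists, since $K$ is connected.

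\step{Case 1}{All components of $\Gamma$ have even order.}
By Theorem~\ref{facts}(c), each component is complete or a cycle. Deleting two vertices at distance $3$ excludes cycles of length at least $6$. So each component is complete or $C_4$, and $\Gamma$ is $C_4$ or is disconnected.

Call $\{s,t\}$ {\em admissible} if $s,t$ lie in different components of $\Gamma$, or are opposite in $\Gamma=C_4$. Then $\Gamma-\{s,t\}$ has exactly two components $A_1,A_2$ of odd order. Let $B$ be a universal blob. A {\em route} for $\{s,t\}$ is a path in $B$ from a neighbor of $A_1$ to a neighbor of $A_2$ that contains no common neighbor of $s$ and $t$. A {\em connector} for $\{s,t\}$ is either a chordless route, or a connected set $C\subseteq B$ such that $\tau(C)$ meets $A_1$ and $A_2$ and does not contain $\{s,t\}$. For every connector $C$,
\begin{equation}\label{con}
\text{some component $D$ of $B-C$ is closed and has $\tau(D)\subseteq\{s,t\}$.}
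\end{equation}
Otherwise use Lemma~\ref{make} with $M_1=\{s\}$ and $M_2=\{t\}$. Assign the non-universal blobs to $X_1,X_2$ as before. Assign $C$ by the same rule, vertex by vertex for a chordless route and as a whole otherwise. For the join, take a path from $A_1$ to $A_2$ through $C$, using the whole route in the first case, and complete it with the edges and blobs that define $\Gamma$.

We show that $|S|=4$ and that $B$ is thin. By (\ref{four}) and (\ref{con}), no single vertex is a connector. Since $\Omega=\emptyset$, this has the following consequences. If $\Gamma=C_4$, no vertex of $B$ is adjacent to two opposite vertices. If $\Gamma$ is disconnected, a vertex of $B$ with neighbors in two components is adjacent to all vertices of both, so no vertex of $B$ has neighbors in all components. In either case, no vertex $z$ of $B$ has $\tau(z)$ equal to an admissible pair.

Some admissible pair has a route. This is clear if $\Gamma=C_4$. Otherwise let $\pi(z)$ be the set of components of $\Gamma$ that meet $\tau(z)$, and choose $p\in B$ with $\pi(p)$ maximal. Take a shortest path in $B$ from $p$ to a vertex $q$ with $\pi(q)\not\subseteq\pi(p)$. There are $Q_1\in\pi(p)-\pi(q)$ and $Q_2\in\pi(q)-\pi(p)$, and no vertex of the path has neighbors in both. So the path is a route for suitable $s\in Q_1$ and $t\in Q_2$.

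Fix such a pair. Call a vertex of $B$ {\em safe} if it is free or has a neighbor in $S-\{s,t\}$. For a route $P$, let $\Phi$ be the union of the components of $B-P$ that contain safe vertices. Choose $P$ with $|\Phi|$ maximum, and then as short as possible. It is chordless. Let $X$ be the set of vertices of $P$ that are safe or adjacent to $\Phi$. Take $D$ from (\ref{con}), and let $C$ be the component of $B-\Phi-X$ containing it.

The set $C$ has no safe vertex, and hence no common neighbor of $s$ and $t$. Its neighbors lie in $X\cup\{s,t\}$. If three of them were in $X$, we could reroute $P$ through $C$ to avoid the middle one, enlarging $\Phi$. So by (\ref{four}) the neighbors of $C$ are $s$, $t$ and two vertices $x,y\in X$.

Take $s'\in A_1$ and $t'\in A_2$. Then $\{s',t'\}$ is admissible, and $C$ is a connector for it. So some component $D'$ of $B-C$ is closed with $\tau(D')\subseteq\{s',t'\}$. Suppose $D'\neq B-C$. Then $B-C$ has two components, and we may assume $x\in D'$ and $y\notin D'$. Applying (\ref{four}) to $D'-x$ gives $D'=\{x\}$. Since $\tau(x)\ne\{s',t'\}$, the set $C\cup\{x\}$ is again a connector for $\{s',t'\}$, and (\ref{con}) applies to the other component. In all cases $B$ is closed and $\tau(B-C)\subseteq\{s',t'\}$. Consequently $S=\{s,t,s',t'\}$, and $|\tau(z)|\le1$ for all $z\in B$.

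Suppose that $B$ is not thin. We use the following observation, which also holds in Case~2.
\begin{quote}
$(**)$ A closed universal blob that is not thin has a bond $(C,D)$ with $|\tau(C)|,|\tau(D)|\ge2$ and $\tau(C)\cap\tau(D)\ne\emptyset$.
\end{quote}
Indeed, some $a\in S$ has two neighbors in the blob. By (\ref{four}) and Menger's theorem, the blob contains two disjoint paths from neighbors of $a$ to neighbors of $S-a$. Extend them to a bond.

One side of this bond has $|\tau|\ge3$. Inside it, take a minimal side $C'$ of a bond of $B$ with $|\tau(C')|\ge3$, and apply Lemma~\ref{peel} to $C'$. If $I$ had no neighbor in $B-C'$, it would be a smaller such side by (\ref{four}). So $C'-v$ is a side for some $v$, and therefore $|\tau(C')|=3$. By symmetry let $\{s,t\}\subseteq\tau(C')$. Then $C'$ is a connector for $\{s',t'\}$. Since $|\tau(B-C')|\ge2$, (\ref{con}) gives $\tau(B-C')=\{s',t'\}$. Now $B-C'$ is a connector for $\{s,t\}$ that violates (\ref{con}).

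Thus $|S|=4$ and all universal blobs are thin. This also holds when there is no universal blob, as then $\Gamma=C_4$. The graph $\Gamma$ is $C_4$ or a perfect matching. If $st$ is an edge of $\Gamma$, then the other two vertices are adjacent in $\Gamma$ as well, so $st\in E(K)$ by (\ref{sep}). Hence $\Gamma=K[S]$, and (O2) holds.

\step{Case 2}{$\Gamma$ has no edges.}
Every non-universal blob has at most one neighbor in $S$, and is free by (\ref{four}). Let $B$ be a universal blob. If $B$ is closed, call the sides of its bonds {\em detachable}. If $B$ is free, call a connected set $C\subseteq B$ {\em detachable} when all components of $B-C$ are free; in particular $B$ itself is detachable.

We claim that a minimal detachable set $C$ with $|\tau(C)|\ge2$ is a single vertex or has $|\tau(C)|=2$. In particular, it is not universal. Let $|C|\ge2$, and apply Lemma~\ref{peel}. If $I$ is closed and has no neighbor in $B-C$, it contradicts minimality by (\ref{four}). So some $v\in I$ is free or adjacent to $B-C$. Then $C-v$ is detachable, and $|\tau(C-v)|\le1$. By (\ref{four}), $C-v$ is free or adjacent to $B-C$, so $\{v\}$ is detachable too. Hence $|\tau(v)|\le1$, which proves the claim.

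Suppose that $B$ is not thin. We find a non-universal detachable set $C$ with $|\tau(C)|\ge2$ and a vertex $a\in\tau(C)$ such that, if $B$ is closed, then $a\in\tau(B-C)$. If $B$ is free, use the claim. If $B$ is closed, use a side of the bond in $(**)$ or, when both sides are universal, apply the claim inside one of them. Choose $b\in\tau(C)-a$ and $s\notin\tau(C)$. Lemma~\ref{make}, with $R=\{a,b\}$, $M_1=\{s\}$, $X_1=\emptyset$ and $X_2=C$, gives a contradiction.

So all universal blobs are thin. If $|S|=4$, then (O2) holds, and if there is only one universal blob, then (O3) holds. Suppose that $|S|\ge6$ and that $B_1,B_2$ are distinct thin blobs. Call a bond of $B_i$ {\em balanced} if both sides have $|\tau|\ge2$. It induces a partition of $S$. Balanced bonds exist by the claim and (\ref{four}).

Suppose that balanced bonds of $B_1$ and $B_2$ induce different partitions $\{A,\bar A\}$ and $\{A',\bar A'\}$. At least three of the four intersections are nonempty. Name the sets so that $A\cap\bar A'$ is the empty one or, if none is empty, so that $|A\cap\bar A'|\ge2$. In either case there are five distinct vertices
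\[
s\in\bar A\cap A',\quad a\in A\cap A',\quad b\in A,\quad c\in\bar A\cap\bar A',\quad d\in\bar A'.
\]
Apply Lemma~\ref{make} with $M_1=\{s\}$, $R=\{a,b,c,d\}$ and $X_1=\emptyset$, where $X_2$ is the union of the $A$-side of $B_1$ and the $\bar A'$-side of $B_2$. The other two sides are adjacent to $c$ and $a$, respectively, so we obtain a contradiction.

Thus all balanced bonds of $B_1$ and $B_2$ induce one partition $\{A,\bar A\}$, where we may assume $|A|\ge3$. The claim, applied inside the $A$-side of $B_1$, gives a vertex $v$ with $\tau(v)=A$. By (\ref{four}) we have $|\bar A|\ge3$, so similarly some vertex $v'\in B_1$ has $\tau(v')=\bar A$. By (\ref{four}) again, $B_1$ is the edge $vv'$. Since $v$ has even degree, $|A|$ is odd. Let $R$ consist of two vertices of $A$ and two of $\bar A$. Lemma~\ref{make}, with $M_1=A-R$, $X_1=\{v\}$ and $X_2$ the $\bar A$-side of $B_2$, gives the final contradiction.\qed

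We now prove by induction that a piece $K$ has no scheme if and only if it is an obstruction. In a scheme, $M_1$ and $M_2$ are nonempty and have no edge between them. So (O1) excludes a scheme, and we assume that $S_K$ is not a clique. Also, in a scheme every vertex of $\Omega$ sees colors $1$ and $2$, and hence not $3$.

Suppose $m=|S_K|$. Counting degrees in color $3$ in each $K_i$ shows that every scheme has $R=\emptyset$. Then $M_1$ sends an even number of edges to each closed blob. Conversely, an odd set with this property gives a scheme by Lemma~\ref{make}. So there is no scheme exactly when (O4) holds.

Let $m<|S_K|$. If some $K_i$ is not a piece, then $K$ is not an obstruction, and it has a scheme by Lemma~\ref{oddc}. Assume that all $K_i$ are pieces. A scheme of $K$ restricts to a scheme of any $K_i$ containing an odd number of vertices of $M_1$.

Conversely, take a scheme of one $K_i$. In each other component of $K-\Omega$, add its vertices of $S$ to $R$, give color $3$ to a join for these vertices, and give color $2$ to the other edges. If the resulting $R$ is nonempty, we extend this to a scheme of $K$ as follows. Edges from $\Omega$ to $M_j$ get color $j$, and edges inside $\Omega$ get color $2$. Let $z\in Z-\Omega$ have a neighbor in $\Omega$. If $z$ sees color $3$, all its edges to $\Omega$ get one color from $\{1,2\}$, namely the one already at $z$ if there is one. Otherwise color them with $1,2$ so that $z$ has even degree in color $1$. Finally, color the edges from $\Omega$ to $R$ with $1,2$ so that all vertices of $\Omega$ have even degree in color $1$.

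If $m\ge2$, then $R$ is automatically nonempty. By induction, $K$ has no scheme exactly when (O5) holds.

Let $m=1$. If $|S_K|=2$, then all blobs of $K$ and of $K_1$ are free by (\ref{four}). So $K$ is not an obstruction, and Lemma~\ref{make} gives a scheme. If $|S_K|\ge4$ and $K$ has no scheme, then $K_1$ has no scheme with $R\ne\emptyset$, and Lemma~\ref{core} gives (O2) or (O3).

It remains to show that (O2) and (O3) exclude a scheme of $K_1$. In a scheme, each color occurs an even number of times on the edges leaving a thin blob. Under (O3), every other blob sends an even number of edges of color $3$ to its unique neighbor in $S_K$. So the edges from the thin blob to $R$ have color $3$, and exactly $|M_1|$ of the edges leaving it have color $1$, a contradiction.

Under (O2), suppose first that $R=\emptyset$. Then $M_1$ is a union of components of $K[S_K]$, which forces $S_K$ to be independent. As $K_1$ is connected, it has a thin blob, and we get the same contradiction. Otherwise $R=\{a,b\}$, $M_1=\{s\}$ and $M_2=\{t\}$. Since $s,t$ are nonadjacent, so are $a,b$ by regularity. A path of color $3$ from $a$ to $b$ therefore runs through a thin blob, whose four outgoing edges have colors $1,2,3,3$. This contradiction completes the proof of Theorem~\ref{main}.\qed

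\subsection{Proofs of Theorems~\ref{end} and \ref{alg}}

\noindent{\em Proof of Theorem~\ref{end}.}
Suppose $\chi'_o(G)\ge4$. Then $G$ has odd order, and by Theorem~\ref{blocks} the block $B$ is not colorable. We use the notation $S,T,Z$ for its induced marking. Only a cut-vertex of $G$ can lie in $Z$, so $|Z|\le1$. By Theorem~\ref{main}, $T=\{w\}$. Thus $B$ is not Eulerian, $w$ is adjacent to all of $S$, and $B-w$ is an obstruction.

Since $B[S]=B-w-Z$ is connected, it is complete or $C_4$. A vertex of $S$ has degree at least $5$ and at most two neighbors outside $S$, which excludes $C_4$. So $S$ is a clique of even size. Its vertices have odd degree, so $Z$ consists of one vertex $z$ adjacent to all of them. Finally, $w$ is not adjacent to $z$, because $w$ has even degree.\qed

\noindent{\em Proof of Theorem~\ref{alg}.}
By Theorem~\ref{known} and \cite{KKV}, it suffices to decide whether $\chi'_o(G)\le3$ when the order is odd. Check (B1) and (B2). If they hold, compute the induced markings and test each block by Theorem~\ref{main} or Theorem~\ref{euler}. Sets to suppress are found by deleting pairs of vertices. Conditions (O1)--(O3) are checked directly. Condition (O4) says that a linear system over $\mathbb Z_2$ has no solution. Condition (O5) makes recursive calls on disjoint proper subgraphs, so the total time is polynomial.\qed

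\section{Toward Problem~\ref{prob}}

By Theorem~\ref{blocks}, Problem~\ref{prob} reduces to deciding whether a marked block is colorable. The two opening arguments in the proof of Theorem~\ref{main}, for $|T|\ge3$ and for $L\ne\emptyset$, use only $3$-connectivity. Together with Theorem~\ref{park}, they show that Theorem~\ref{alg} remains true if we also allow blocks $B$ that are $3$-connected graphs with $Z(B)=\emptyset$. The resulting class contains all $3$-connected graphs.

We have not solved the problem for arbitrary blocks. Among $3$-connected simple blocks, the only case left is that of a non-Eulerian block with a $3$-cut, with $|T|=1$, $L=\emptyset$ and $Z\ne\emptyset$. Our proof does not extend to it directly. Property (\ref{four}) is lost, and the graphs of Theorem~\ref{park} with more than five vertices show that Lemma~\ref{dom} fails under $3$-connectivity.

\end{document}
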